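\documentclass[11pt,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}

\begin{document}

\par\noindent{\LARGE\bf Regular Reduction Operators\\[1mm] of Reaction--Diffusion Equations\par}

{\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
The regular reduction operators (nonclassical symmetries with nonzero coefficient of~$\p_t$)
of the equations $u_t=(f(u)u_x)_x+h(u)$ are completely classified
for an arbitrary nonconstant diffusivity~$f$ and an arbitrary source~$h$.
The non-Lie operators form five explicit families.
As a consequence, a problem stated by Kunzinger and Popovych is solved:
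a nonlinear equation $u_t=(f(u)u_x)_x$ has a non-Lie regular reduction operator if and only if
$f$ is equivalent to $e^u$, to $u^{-1/2}$ or to a root of the cubic $(9u^2\pm4)f^3=1\pm3f$.
The nonlinear determining equations are solved by means of valuations and differential Galois theory.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Since the nonclassical method was proposed in~\cite{BC}, one of its principal test cases has been the class
\begin{equation}\label{RD}
u_t=(f(u)u_x)_x+h(u),\qquad f\ne0 .
\end{equation}
The Lie symmetries of these equations were classified by Ovsiannikov for $h=0$ (see~\cite{Ovs})
and by Dorodnitsyn~\cite{Dor} in general.
For nonclassical symmetries, or \emph{reduction operators}, the problem has two parts~\cite{KP}.
Operators with zero coefficient of~$\p_t$ are \emph{singular},
and finding them is equivalent to solving the equation itself~\cite{KP,ZL}.
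The remaining operators are \emph{regular}, and it is for these that one can ask for a list.

Such a list is known for constant~$f$ \cite{AHB,CM}; see~\cite{Pop} for linear equations.
For nonconstant~$f$, the determining equations and particular solutions of them were given in~\cite{CS,FST}.
Systematic results were obtained for diffusivities prescribed in advance as powers or exponentials,
by Arrigo and Hill~\cite{AH} and, with convection terms included, by Cherniha, Pliukhin and Serov~\cite{CP,CSP}.
Even for $f=u^{-1/2}$, the answer in~\cite{CP} is expressed through
an unsolved system of five nonlinear partial differential equations.
Kunzinger and Popovych \cite[Section~5]{KP} pointed out that
the diffusivities admitting non-Lie regular reduction operators were unknown even for $h=0$;
see also \cite[Section~7]{IPS}.

The difficulty lies in splitting the determining equations with respect to~$u$.
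For a prescribed~$f$ one compares powers or exponentials.
For an unknown~$f$ the equations are nonlinear in this function and its repeated integrals,
and nothing is known beforehand about the relations between them.
Are the familiar diffusivities the only exceptional ones?
Can new transcendental functions appear?
Here we answer these questions by classifying the regular reduction operators
of all equations~\eqref{RD} with nonconstant~$f$.
The main conclusions are the following.
\begin{itemize}\itemsep=0ex
\item
There are exactly five families of non-Lie regular reduction operators (Theorem~\ref{Main}).
One of them exists for every diffusivity, given a matching source.
Each of the other four requires a special diffusivity.
\item
The coefficient of~$\p_x$ can depend on~$u$ only if $f$ is exponential
or is of a particular form expressed through the Lambert function.
\item
Without a source, the exceptional diffusivities are $e^u$, $u^{-1/2}$
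and an algebraic function of degree three (Corollary~\ref{Diff}).
\end{itemize}

Section~\ref{S2} contains the determining equations and the statement of the classification.
The proof occupies Sections~\ref{S3}--\ref{S5} and needs no computer algebra.
It is given for analytic functions and is transferred to smooth ones in Section~\ref{S6}.
Invariant solutions are described in Section~\ref{S7}, and equations without a source in Section~\ref{S8}.

\section{Reduction operators of reaction--diffusion equations}\label{S2}

The Kirchhoff substitution $v=\int\! f(u)\,du$ brings~\eqref{RD} to the form
\begin{equation}\label{E}
L:=g(v)v_t-v_{xx}-F(v)=0,\qquad g(v)=1/f(u),\quad F(v)=h(u).
\end{equation}
We always assume that $g$ is nonconstant. The transformations
\[
\tilde t=\delta_1t+\delta_2,\quad \tilde x=\delta_3x+\delta_4,\quad \tilde v=\delta_5v+\delta_6,\quad
\tilde g=\delta_1\delta_3^{-2}g,\quad \tilde F=\delta_5\delta_3^{-2}F,
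\]
where $\delta_1\delta_3\delta_5\ne0$, form a group~$G^\sim$ of equivalence transformations of this class.
They correspond to affine changes of $t$, $x$ and~$u$ in~\eqref{RD}.

Until Section~\ref{S6}, functions are real or complex analytic and are considered near a generic point.
An inequality $\phi\ne0$ means that $\phi$ does not vanish identically.
Subscripts $t$, $x$, $v$ and primes denote derivatives,
and $\langle\dots\rangle$ is the linear span over the constants.

Reduction operators are considered up to nonvanishing multipliers, so a regular one can be written as
\[
Q=\p_t+\xi(t,x,v)\p_x+\eta(t,x,v)\p_v .
\]
Its characteristic is $Q[v]=\eta-v_t-\xi v_x$.
The vector field~$Q$ is a reduction operator of~\eqref{E} if its second prolongation satisfies
$Q_{(2)}L=0$ whenever $L=0$ and $Q[v]=0$~\cite{KP,ZTP}.
Eliminating $v_{xx}$ and~$v_t$ and collecting powers of~$v_x$ gives the known determining equations
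\begin{gather}
\xi_{vv}=0,\qquad \eta_{vv}=2\xi_{xv}-2\xi_v\xi g,\label{D1}\\
2\eta_{xv}-\xi_{xx}+(\xi_t+2\xi\xi_x)g+(\xi g'-2\xi_vg)\eta+3\xi_vF=0,\label{D2}\\
\eta_{xx}-(\eta_t+2\xi_x\eta)g-\eta^2g'+(2\xi_x-\eta_v)F+\eta F'=0.\label{D3}
\end{gather}
We call $Q$ a \emph{Lie operator} if a nonvanishing multiple of it is a Lie symmetry of~\eqref{E}.

\begin{lemma}\label{Lie}
A regular reduction operator is a Lie operator if and only if
$\xi_v=0$ and the function $S:=2\xi_x+\eta g'/g$ depends only on~$t$.
\end{lemma}

\begin{proof}
The coefficient of~$\p_t$ in a Lie symmetry of~\eqref{E} depends only on~$t$~\cite{Dor},
so only multipliers $\tau(t)$ need be considered.
After $v_{xx}$ is eliminated, $Q_{(2)}L$ is affine in~$v_t$ with the coefficient $g(S+2\xi_vv_x)$,
and it vanishes for $Q[v]=0$.
Hence $(\tau Q)_{(2)}L=g(\tau_t-\tau S-2\tau\xi_vv_x)Q[v]$ on $L=0$.
\end{proof}

\begin{theorem}\label{Main}
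Up to $G^\sim$-equivalence, every non-Lie regular reduction operator of an equation~\eqref{E} with nonconstant~$g$
occurs in the following list.
\begin{enumerate}
\item
$g$ is arbitrary, \ $F=(g+\lambda)(av+b)$, \ $Q=\p_t+(av+b)\p_v$.
\item
$g=v$, \ $F=\lambda_2v^2+\lambda_1v+\lambda_0$,
\[
Q=\p_t+\bigl(\lambda_2v+b(x)\bigr)\p_v,\qquad b''=b^2-\lambda_1b+\lambda_0\lambda_2 .
\]
\item
$g=v^2+c$, \ $c\ne0$, \ $F=\lambda_3v^3+\lambda_1v$,
\[
Q=\p_t+\xi(x)\p_x-\xi'(x)v\p_v,\qquad 6c\,\xi'=2c^2\xi^2-9\lambda_1 .
\]
\item
$g=c+v^{-1}$, \ $c\ne0$, \ $F=\bigl(\frac23c+v^{-1}\bigr)Y$,
\[
Q=\p_t+\alpha v\p_x+Y\p_v,\qquad Y=-\tfrac13c\alpha^2v^3-\alpha^2v^2+av+b,\quad \alpha\ne0 .
\]
\item
$g=v^{-1}$, \ $F=\lambda_1v+\lambda_0+\lambda_{-1}v^{-1}$,
\[
Q=\p_t-\frac{\psi_x}{\psi}v\p_x+\Bigl(\lambda_0v+\lambda_{-1}-\frac{\psi_{xx}v^2+\psi_tv}{\psi}\Bigr)\p_v ,
\]
where $\psi(t,x)$ is a nonzero solution of the linear system
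\begin{equation}\label{Psi}
\psi_{tx}=0,\qquad \psi_{xxx}+\lambda_1\psi_x=0,\qquad
\psi_{tt}-\lambda_0\psi_t+\lambda_{-1}(\psi_{xx}+\lambda_1\psi)=0 .
\end{equation}
\end{enumerate}
The parameters whose arguments are not indicated are constants.
Conversely, all the listed vector fields are reduction operators.
They are non-Lie exactly when $(av+b)g'/g$ is nonconstant in Case~1, $b\ne0$ in Case~2, $\xi'\ne0$ in Case~3,
always in Case~4, and $(\psi_x,\lambda_{-1})\ne(0,0)$ in Case~5.
\end{theorem}

The converse assertions follow by substitution into \eqref{D1}--\eqref{D3} and from Lemma~\ref{Lie}.
Completeness is the content of Propositions~\ref{P0}--\ref{P3}, which we prove over~$\C$.
This covers the real case as well.
Indeed, the normal forms of~$g$ in Cases 2--5 are reached by a scaling of~$t$
and by shifting the unique zero, critical point or pole of~$g$ to the origin,
and both transformations are real if $g$ is.

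\begin{note}
Operators of Case~1 are known from \cite{AH,CP,GB}, and operators of Case~2 from \cite{AH,CP}.
Non-Lie operators for $f=e^u$, which belong to Case~5, are also known; see \cite[Section~7]{IPS}.
We have not found Cases~3 and~4 in the literature.
Their operators have the same shape as those found in \cite{AHB,CM} for constant diffusivity and a cubic source.
\end{note}

\section{Operators with $\xi=0$}\label{S3}

If $\xi_v=0$, then \eqref{D1} gives $\eta=a(t,x)v+b(t,x)$. We use this notation here and in Section~\ref{S4}.

\begin{proposition}\label{P0}
A non-Lie operator with $\xi=0$ belongs to Case 1, 2 or~5.
\end{proposition}

\begin{proof}
Equation~\eqref{D2} gives $a=a(t)$, and \eqref{D3} becomes
\begin{equation}\label{A1}
b_{xx}-\eta_tg-\eta^2g'+\eta F'-aF=0 .
\end{equation}
By Lemma~\ref{Lie}, $\eta\ne0$. If $a$ and~$b$ are constant, then $(F/\eta)'=g'$, which is Case~1.

Next let $g=v$ and $F=\lambda_2v^2+\lambda_1v+\lambda_0$. Then $b\ne0$ by Lemma~\ref{Lie}, and \eqref{A1} splits into
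\[
a_t=a(\lambda_2-a),\qquad b_t=2b(\lambda_2-a),\qquad b_{xx}=b^2-\lambda_1b+\lambda_0a .
\]
Cross-differentiation gives $(\lambda_2-a)(2b^2-\lambda_0a)=0$.
If the second factor vanishes, then $b_x=0$ and $3b=\lambda_1$, so $b_t=0$.
Thus $a=\lambda_2$ in any event, which is Case~2.
We exclude these two situations from now on.

\emph{Suppose that $b_x\ne0$.}
Fix~$t$ and take $b$ as a coordinate instead of~$x$.
Differentiating~\eqref{A1} twice and once with respect to~$b$ shows that $g'$ and $F'-2avg'$ belong to $\langle1,g\rangle$.
Up to equivalence, either $g=v$ and $F'''=0$, which was excluded, or $g=e^v+c$.
In the latter case the coefficient of $v^2e^v$ in~\eqref{A1} is~$a^2$.
Hence $a=0$, $F'=\mu g+\nu$ with constants $\mu$ and~$\nu$, and
\[
b_t=\mu b-b^2,\qquad b_{xx}=-cb^2-\nu b .
\]
Cross-differentiation gives $2b_x^2=(c\mu+\nu)b^2$, so that $2b_{xx}=(c\mu+\nu)b$.
Therefore $c=\nu=0$ and $b_x=0$, a contradiction.

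\emph{Suppose that $b_x=0$.}
With $\gamma=g'/g$ and $H=F/g$, equation~\eqref{A1} reads
\begin{equation}\label{A2}
\eta_t+\gamma\eta^2=(H'+\gamma H)\eta-aH .
\end{equation}
We claim that $1/\gamma$ is affine in~$v$.
If the curve $(a(t),b(t))$ lies on a line, then $\eta=\ell_0(v)+\theta(t)\ell(v)$
with affine functions $\ell_0$ and $\ell\ne0$ and with $\theta_t\ne0$.
Two differentiations of~\eqref{A2} with respect to~$\theta$ show that $\ell\gamma$ is constant.
Otherwise the curve lies on at most one conic.
Modulo $\langle1,v\rangle$, equation~\eqref{A2} is a system of quadratic equations for $(a,b)$,
so $\gamma$, $v\gamma$ and $v^2\gamma$ span a space of dimension at most one modulo $\langle1,v\rangle$.
Hence $\langle\gamma,v\gamma,v^2\gamma\rangle$ contains both $1$ and~$v$, and the claim follows.

If $a$ and~$b$ are linearly dependent, we can take $\ell_0=0$, and $Q$ is a Lie operator.
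So they are independent. Up to equivalence, $g=e^v$ or $g=v^k$ with $k\ne0$.
Evaluating~\eqref{A2} at two values of~$t$ and solving for~$H$, we see that
$H$ is a polynomial in the first case and $H=h_2v^2+h_1v+h_0+h_{-1}v^{-1}$ in the second.
For $g=e^v$, the two highest powers of~$v$ in~\eqref{A2} give $H=\eta$, so $a$ and~$b$ are constant.
For $g=v^k$, the powers $v^{\pm2}$ give $(k+1)h_2=(k-1)h_{-1}=0$.
The value $k=1$ thus leads to $F'''=0$, which was excluded.
So $h_{-1}=0$, and the powers $v^{-1}$ and $v^0$ give $b=h_0$ and $(k+1)(a-h_1)=0$.
Since $a$ is nonconstant, $k=-1$.
The remaining equation is $a_t=a^2-h_1a+h_0h_2$.
The substitution $a=h_1-\psi_t/\psi$ turns this into Case~5 with $\psi=\psi(t)$.
\end{proof}

\section{Operators with $\xi\ne0$ and $\xi_v=0$}\label{S4}

Now \eqref{D2} shows that $\eta g'\in\langle1,g\rangle$ for each $(t,x)$.
Put $\chi=\xi_x/\xi$, and let $\mathcal M$ be the field of meromorphic germs in~$x$.
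If $\chi_t\ne0$, then $\chi$ is transcendental over~$\mathcal M$.
In this case, functions algebraic over $\mathcal M(\chi)$ can be expanded in Puiseux series at $\chi=\infty$
with coefficients algebraic over~$\mathcal M$, and $\p_x$ acts on these series by the chain rule.
In particular, if $\chi_x=-\chi^2+o(\chi^2)$, then
\begin{equation}\label{Rule}
\phi=e\chi^j+o(\chi^j)\quad\mbox{implies}\quad \phi_x=-je\chi^{j+1}+o(\chi^{j+1}).
\end{equation}

\begin{proposition}\label{P1}
Let $\xi\ne0$ and $\xi_v=0$. If $a$ and~$b$ are linearly dependent, then $Q$ is a Lie operator or belongs to Case~3.
\end{proposition}

\begin{proof}
If $\eta=0$, then \eqref{D2} gives $\xi_{xx}=0$, and $Q$ is a Lie operator.
Otherwise, after a shift of~$v$, we have $\eta=\theta(t,x)\ell$ with $\theta\ne0$ and $\ell\in\{1,v\}$.
Put $\epsilon=\ell'$, write $\ell g'=kg-\kappa$ with constants $k$ and~$\kappa$, and let $\Sigma=2\xi_x+k\theta$.
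By Lemma~\ref{Lie}, $Q$ is a Lie operator if $\kappa=0$ and $\Sigma_x=0$.
The determining equations are
\begin{gather}
\xi_t=-\Sigma\xi,\qquad \xi_{xx}=2\epsilon\theta_x-\kappa\theta\xi,\label{B1}\\
\Bigl(\frac{\theta_{xx}}\theta+\kappa\theta\Bigr)\ell-\Bigl(\frac{\theta_t}\theta+\Sigma\Bigr)\ell g
+\frac{2\xi_x}\theta F+\ell F'-\epsilon F=0.\label{B2}
\end{gather}

\emph{Suppose that $n=2\xi_x/\theta$ is constant.}
Then $\nu=\theta_{xx}/\theta+\kappa\theta$ and $\mu=\theta_t/\theta+\Sigma$ are constant by~\eqref{B2}.
The $x$-derivative of the first equation in~\eqref{B1} and the second equation become
\begin{equation}\label{B3}
n\mu\theta+2(n+k)\xi\theta_x=0,\qquad (n-4\epsilon)\theta_x=-2\kappa\theta\xi .
\end{equation}

Let $\kappa=0$ and $\Sigma_x=(n+k)\theta_x\ne0$.
Then $n\mu\ne0$, so $\xi\xi_{xx}=m\xi_x\ne0$ for a constant~$m$, and $\xi_{xxx}=\nu\xi_x$.
Integrating both equations at fixed~$t$, we get $m(m\ln\xi+c_1)=\xi(\nu\xi+c_2)$, which is impossible for $\xi_x\ne0$.

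Let $\kappa\ne0$. Then $\theta_x=m\theta\xi$ for a constant $m\ne0$, and $2\kappa=m(4\epsilon-n)$.
It follows that $\nu=m^2\xi^2+2m\epsilon\theta$, and differentiation with respect to~$x$ gives $n=-2\epsilon$.
Thus $\kappa=3m\epsilon$, whence $\epsilon=1$ and $\theta=-\xi_x$.
The first equation in~\eqref{B3} now reads $\mu=(k-2)m\xi^2$, so $k=2$ and $\mu=\Sigma=\xi_t=0$.
After scaling, $g=v^2+c$ with $2c=3m$.
Equation~\eqref{B2} becomes $vF'-3F=-\nu v$. This is Case~3 with $\nu=2\lambda_1$.

\emph{Suppose that $\xi_x/\theta$ is nonconstant.}
Then $\xi_x\ne0$ and $\Sigma\ne0$.
Comparing~\eqref{B2} at two points gives $F=(pg+q)\ell$ with constants $p$ and~$q$, and \eqref{B2} splits into
\begin{equation}\label{B4}
\theta_t=-\Sigma(\theta-p),\qquad \theta_{xx}+\kappa\theta(\theta-p)+2q\xi_x=0 .
\end{equation}
The first equations in \eqref{B1} and~\eqref{B4} give $\theta=p+r(x)\xi$.
The $t$-derivative of the second equation in~\eqref{B1} then becomes
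\begin{equation}\label{B5}
\Sigma_{xx}+2(\chi-\epsilon r)\Sigma_x+\kappa r\xi\Sigma=0,
\qquad\mbox{where}\quad \Sigma_x=N\theta_x-2\kappa\theta\xi,\quad N=4\epsilon+k .
\end{equation}
If $\Sigma_x=0$, then $\kappa r=0$.
For $r=0$ the expression for~$\Sigma_x$ also gives $\kappa=0$. So $Q$ is a Lie operator.

Let $\Sigma_x=-\chi_t\ne0$. Substituting the expression for~$\Sigma_x$ and using~\eqref{B4}, we rewrite~\eqref{B5} as
\begin{equation}\label{B6}
N\bigl(r\chi^2+(r'-\epsilon r^2-q)\chi-\epsilon rr'\bigr)=\kappa\bigl((r'+3r\chi)\xi+3p\chi\bigr).
\end{equation}
If $r=0$, then $q=0$ by~\eqref{B4} and $\kappa=0$ by~\eqref{B6}.
If $r\ne0$ and $\kappa=0$, then $N=0$ since $\chi$ is transcendental over~$\mathcal M$.
Both possibilities give $\Sigma_x=0$. Hence $\kappa r\ne0$.
By~\eqref{B6}, $\xi$ is then an element of $\mathcal M(\chi)$ of degree $0$ or~$1$ at infinity,
and \eqref{B1} gives $\chi_x=-\chi^2+O(\chi)$.
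By~\eqref{Rule}, the equation $\xi_x=\chi\xi$ requires the degree~$-1$, a contradiction.
\end{proof}

The next proposition and Proposition~\ref{P0} solve, in particular,
the system left open in~\cite{CP} for $f=u^{-1/2}$ in the absence of convection.

\begin{proposition}\label{P2}
If $\xi\ne0$ and $\xi_v=0$, then $a$ and~$b$ are linearly dependent.
\end{proposition}

\begin{proof}
Assume the contrary. Then $g',vg'\in\langle1,g\rangle$, so $g=v$ up to equivalence.
With $\Sigma=2\xi_x+a$, equation~\eqref{D2} splits into
\begin{equation}\label{C1}
\xi_t=-\Sigma\xi,\qquad \xi_{xx}=2a_x+b\xi .
\end{equation}
Three differentiations of~\eqref{D3} with respect to~$v$ give $(av+b)F''''+2(\xi_x+a)F'''=0$.
Since $b/a$ is nonconstant, $F=\lambda_3v^3+\lambda_2v^2+\lambda_1v+\lambda_0$ and $\lambda_3(\xi_x+a)=0$.
The rest of~\eqref{D3} is
\begin{gather}
a_t=(\lambda_2-a)\Sigma+3\lambda_3b,\qquad b_t=a_{xx}-2b(\xi_x+a-\lambda_2)+2\lambda_1\xi_x,\label{C2}\\
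b_{xx}=b^2-\lambda_1b-\lambda_0(2\xi_x-a).\label{C3}
\end{gather}

If $\lambda_3\ne0$, then $a=-\xi_x$, $\xi_t=-\xi\xi_x$ and $b=3\xi_{xx}/\xi$,
and the first equation in~\eqref{C2} becomes $(\xi-9\lambda_3/\xi)\xi_{xx}=\lambda_2\xi_x$.
The operator $\p_t+\xi\p_x$ maps $\xi$, $\xi_x$, $\xi_{xx}$ to $0$, $-\xi_x^2$, $-3\xi_x\xi_{xx}$.
Applying it, we get $\lambda_2=0$ and then $\xi_{xx}=0$, contrary to $b\ne0$.

Thus $\lambda_3=0$, and therefore $a=\lambda_2+r(x)\xi$.
From~\eqref{C1} we obtain
\begin{equation}\label{C4}
b_t=-\Sigma_{xx}-2(\chi-r)\Sigma_x,\qquad \Sigma_x=5a_x+2b\xi=-\chi_t .
\end{equation}
The second equation in~\eqref{C1} and the equality of the two expressions for~$b_t$ take the form
\begin{equation}\label{C5}
\chi_x=b-\chi^2+2r\chi+2r',\qquad
b_x+2b\chi+5r\chi^2+(11r'+r^2+\lambda_1)\chi+3r''+rr'=0 .
\end{equation}

\emph{Suppose that $\chi_t\ne0$.}
Assign the weights $1$ and~$2$ to $\chi$ and~$b$. By~\eqref{C5}, $\p_x$ raises weights by at most one.
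Equation~\eqref{C3} becomes $\lambda_0(2\chi-r)\xi=\Pi$, where
$\Pi=b^2-b_{xx}-\lambda_1b+\lambda_0\lambda_2$ is a polynomial in $\chi$ and~$b$ over~$\mathcal M$
with the top-weight part $3b^2-6b\chi^2$. Since $\xi_x=\chi\xi$,
\begin{equation}\label{C6}
(2\chi-r)(\Pi_x-\chi\Pi)=(2\chi_x-r')\Pi .
\end{equation}
The monomial $b^3$ occurs on the right but not on the left. So $b$ is algebraic over $\mathcal M(\chi)$.
Let $e\chi^j$ be the leading term of an expansion of~$b$.
For $j\geqslant2$ the second equation in~\eqref{C5} would have the nonzero leading term $je^2\chi^{2j-1}$.
Hence $j<2$, and \eqref{Rule} applies.
It gives successively $b=-5r\chi+o(\chi)$ and $\Pi=10r\chi^3+o(\chi^3)$.
The coefficients of~$\chi^5$ in~\eqref{C6} are $-80r$ and $-20r$, so $r=0$.
Now $\hat b=b+\lambda_1/2$ satisfies $\hat b_x=-2\chi\hat b$ and has degree less than two, so $\hat b=0$ by~\eqref{Rule}.
Thus $a$ and~$b$ are both constant, a contradiction.

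\emph{Suppose that $\chi_t=0$.}
Then $\Sigma_x=b_t=0$. Fix~$t$, and put $y=\xi_x$ and $d=5(\lambda_2-\Sigma)$.
Equations \eqref{C2}--\eqref{C4} give the autonomous system
\begin{equation}\label{C7}
5y_x=b\xi,\qquad \xi b_x=(4y+d)b+5\lambda_1y,\qquad b_{xx}=b^2-\lambda_1b-\lambda_0(4y-\Sigma).
\end{equation}
Here $y$ is nonconstant since $b\ne0$.
So is~$b$: otherwise $4b+5\lambda_1=0$, $\lambda_0=0$ and $b=\lambda_1$, whence $b=0$.
Eliminating the derivatives from~\eqref{C7}, we get
\begin{equation}\label{C8}
\xi^2\bigl(\tfrac15b^2-2\lambda_1b-\lambda_0(4y-\Sigma)\bigr)=(3y+d)\bigl((4y+d)b+5\lambda_1y\bigr).
\end{equation}

Let $\xi$ and~$y$ be algebraically independent over~$\C$.
Then $b$ is an algebraic function of $(\xi,y)$, and it and its conjugates satisfy
\begin{equation}\label{C9}
\xi yb_\xi+\tfrac15\xi^2bb_y=(4y+d)b+5\lambda_1y .
\end{equation}
As $\xi\to0$, one root of~\eqref{C8} is regular and the other is $e(y)\xi^{-2}+O(1)$ with $e=5(3y+d)(4y+d)$.
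The latter violates~\eqref{C9}, which would require $e'=30y+5d$.
So $b$ is the regular root, and it is rational.
Being integral over $\C[\xi,\xi^{-1},y]$, it is a polynomial.
By~\eqref{C8} it is bounded as $\xi\to\infty$, so $b_\xi=0$.
Then \eqref{C9} gives $b_y=0$, a contradiction.

Hence $\C(\xi,y,b)$ is the function field of a curve. Let $z$ be a local parameter at a pole of~$b$.
The function $z_x/z$ has a pole there, since otherwise $b=5\xi_{xx}/\xi$ would be regular.
So $s=\int_0^z dz/z_x$ is a power series in~$z$, our functions are Puiseux series in~$s$, and $\p_x=d/ds$.
Let $n\in\mathbb Q$ be the order of~$\xi$ in~$s$. Then $b=5n(n-1)s^{-2}+o(s^{-2})$.
If $n<0$, the second equation in~\eqref{C7} gives $n=-1/2$. In any case $y=O(s^{-3/2})$.
In the third equation the leading term of~$b_{xx}$ can therefore cancel only against~$b^2$, so $b=6s^{-2}+o(s^{-2})$.
But the equation $5n(n-1)=6$ has no rational roots.
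\end{proof}

\section{Operators with $\xi_v\ne0$}\label{S5}

This is the case in which the determining equations are nonlinear in~$g$. Its key property is the following.

\begin{theorem}\label{Key}
If $\xi_v\ne0$, then $(\xi g)_{vv}=0$. Equivalently, $\eta$ is a polynomial in~$v$ of degree at most three.
\end{theorem}

We first show that $g$ satisfies a \emph{linear} ordinary differential equation,
then that it is algebraic, and finally we examine its singularities.
Singularities in the dependent variable were used in~\cite{PVI} to solve the determining equations
of a single equation with a prescribed nonlinearity.

Write $\xi=\alpha v+\beta=\alpha(v-w)$, where $\alpha\ne0$, $\beta$ and~$w$ depend on $(t,x)$.
Choose $P(v)$ and~$R(v)$ with $P''=vg$ and $R''=g$. By~\eqref{D1},
\[
\eta=\zeta-2\alpha(\alpha P+\beta R),\qquad \zeta=\alpha_xv^2+a(t,x)v+b(t,x).
\]
Equation~\eqref{D2} takes the form
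\begin{gather}
\mathcal B=\alpha\bigl(2(\xi g'-2\alpha g)(\alpha P+\beta R)-3F\bigr),\label{F1}\\
\mathcal B:=\xi\zeta\,g'+(\xi_t+2\xi\xi_x-2\alpha\zeta)\,g-8\alpha\alpha_xP'-4(\alpha\beta)_xR'+(2\zeta_{xv}-\xi_{xx}).\label{F2}
\end{gather}
Eliminating $F$ from~\eqref{D3} by means of~\eqref{D2}, we obtain
\begin{gather}
(\xi g)_{vv}\,\eta^2=3\alpha(\eta_{xx}-g\eta_t)-2\xi_x(\xi g)_v\eta+(\eta_v-2\xi_x)T-T_v\eta,\label{M}\\
T:=2\eta_{xv}-\xi_{xx}+(\xi_t+2\xi\xi_x)g.\nonumber
\end{gather}
When $g$ is continued analytically, so are $P$, $R$ and~$F$, and all these identities persist.

\subsection{Operators with constant $\alpha$ and $\beta$}

\begin{lemma}\label{Const}
If $\alpha$ and~$\beta$ are constant, then $(\xi g)_{vv}=0$.
If, in addition, $\eta$ depends on $(t,x)$, then $(\xi g)_v=0$.
\end{lemma}

\begin{proof}
We may assume that $\beta=0$.
If $a$ and~$b$ are constant, the right-hand side of~\eqref{M} vanishes, while $\eta\ne0$ by~\eqref{D1}.
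Otherwise we compare~\eqref{D2} at two points $(t,x)$ and find that $m=2g-vg'$ equals $c$ or $c/(v-v_0)$ for a constant~$c$.
Since $(g/v^2)'=-m/v^3$, every branch of~$g$ at infinity has the form $Cv^2+O(1)$.
For $C\ne0$ the left-hand side of~\eqref{M} grows like~$v^{11}$, and the right-hand side is $O(v^4)$.
So $C=0$ for all branches, and hence $m/v^3$ has no residues.
Thus $m=c$ or $m=c/v$. As $g$ is nonconstant, $g=c/(3v)$.
\end{proof}

\begin{lemma}\label{Inf}
Suppose that $g$ continues along a path to infinity on which
the arc length is $O(|v|)$, $g\to c\in\C\setminus\{0\}$ and $vg'\to0$.
Then $\alpha$ and~$\beta$ are constant.
\end{lemma}

\begin{proof}
Along the path, $R'\sim cv$, $R\sim P'\sim cv^2/2$, $P\sim cv^3/6$ and $\mathcal B=O(v^2)$.
By~\eqref{F1}, $3F\sim-\frac23c^2\alpha^2v^3$, so $\alpha$ is constant.
Then $\mathcal B=O(v)$ and $3F-2\alpha^2(vg'-2g)P=-2c^2\alpha\beta v^2+o(v^2)$, so $\beta$ is constant.
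\end{proof}

\emph{Until the end of the proof of Theorem~\ref{Key} we assume that $(\xi g)_{vv}\ne0$.}
By Lemma~\ref{Const}, the pair $(\alpha,\beta)$ is then nonconstant.

\subsection{A linear equation for the diffusivity}

Let $\W=\langle1,\alpha^2,\alpha\beta,\beta^2\rangle$.
For each~$v$, the right-hand side of~\eqref{F1} belongs to~$\alpha\W$.
The expression~\eqref{F2} contains five polynomials in~$v$, namely the multipliers of $g'$, $g$, $P'$, $R'$ and~$1$.
We call $Q$ \emph{degenerate} if all their coefficients belong to~$\alpha\W$.

If $Q$ is not degenerate, choose a linear functional on functions of $(t,x)$
that annihilates $\alpha\W$ but not all of these coefficients.
Applied to~\eqref{F1}, it yields a nontrivial relation
\begin{equation}\label{Lin}
q_1(v)g'+q_0(v)g+c_1P'+c_2R'+c_3v+c_4=0
\end{equation}
with polynomials $q_0$, $q_1$ and constants $c_1,\dots,c_4$.
Its derivative is a nontrivial linear equation for~$g$ with polynomial coefficients.
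The degenerate case is settled by the next lemma.

\begin{lemma}\label{Deg}
If $Q$ is degenerate, then $g=c/(v-v_0)$ for some constants $c$ and~$v_0$.
\end{lemma}

\begin{proof}
We first show that there are no function $Z(v)$ and constant~$E$ such that
\begin{equation}\label{Z}
Z''=-2g,\qquad Zg'+Eg=0 .
\end{equation}
Otherwise put $p=Z'-E$. Then $c_0=4gZ+p^2$ is constant, and with $p$ as the independent variable
\[
\frac{dg}{dp}=\frac{2Eg}{c_0-p^2},\qquad \frac{dv}{dp}=-\frac1{2g}.
\]
Continue the solution to $p=\infty$, eventually along a ray.
Then $g\to c\ne0$, $dv/dp\to-1/(2c)$ and $g'=O(p^{-2})$. This contradicts Lemma~\ref{Inf}.

By degeneracy, the field $\mathbb F=\C(\alpha,\beta)$ contains $a$ and~$b$ and is closed under $\p_t$ and~$\p_x$.
For each~$v$, the determining equations are identities in~$\mathbb F$.

\emph{Suppose that $\alpha$ and~$\beta$ are algebraically independent.}
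Since $\xi\zeta\in\alpha\W[v]$, Gauss's lemma shows that $\zeta/\alpha$ is a linear form in $(\alpha,\beta)$ over $\C[v]$.
In particular, $\alpha_x=\alpha(A_0\alpha+A\beta)$ with constants $A_0$ and~$A$, and
\[
\eta=\alpha\beta Z(v)+\alpha^2Y(v),\qquad Z''=2A-2g\ne0 .
\]
The other degeneracy conditions give $\beta_x\in\W$ and $\alpha_t,\ \beta_t+2\beta\beta_x\in\alpha\W$,
and they show that the polynomial $\beta_{xx}$ is divisible by~$\alpha$.
The last property excludes the monomial $\beta^2$ from~$\beta_x$.
Thus $\beta_x$ and~$\beta_t$ have degrees at most $1$ and~$2$ in~$\beta$.
Let $C$ be the coefficient of $\alpha\beta^2$ in~$\alpha_t$.
The coefficient of~$\beta^3$ in~\eqref{D3} is $\alpha(A^2-Cg)Z$, so $A=C=0$.
The coefficient of~$\beta^2$ in~\eqref{D2} is then $\alpha(Zg'+Eg)$,
where $E$ is the coefficient of $\alpha\beta^2$ in $\beta_t+2\beta\beta_x$.
We have arrived at the impossible system~\eqref{Z}.

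\emph{Hence $\mathbb F$ is the function field of a curve.}
Take a place at which $\alpha$ or~$\beta$ has a pole, and let $\mu\in\{\alpha,\beta\}$ have the pole of highest order.
The estimates below refer to this place.
Degeneracy gives $\xi\zeta=O(\alpha\mu^2)$, and hence
\[
\zeta=O(\alpha\mu),\qquad \eta=O(\alpha\mu),\qquad \xi_t+2\xi\xi_x=O(\alpha\mu^2).
\]
The derivations $\p_t$ and~$\p_x$ of~$\mathbb F$ commute, so either $\p_x=0$ or $\p_t=c\,\p_x$ with a constant~$c$.
In both cases the last estimate yields $\xi_x=O(\alpha\mu)$ and $\xi_t=O(\alpha\mu^2)$.
Since $\mu\,d\phi/d\mu=O(\phi)$ for $\phi\in\mathbb F$, we conclude that
\begin{equation}\label{Est}
\phi_x=O(\alpha\phi),\qquad \phi_t=O(\alpha\mu\phi)\qquad\mbox{for all }\phi\in\mathbb F .
\end{equation}

Let $\alpha=o(\beta)$. Then $\eta/(\alpha\beta)$ has a limit~$Z(v)$,
and $(\xi_t+2\xi\xi_x)/(\alpha\beta^2)$ has a limit~$E$, which is independent of~$v$ by~\eqref{Est}.
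Divide the second equation in~\eqref{D1} by $\alpha\beta$ and \eqref{D2} by $\alpha\beta^2$.
By~\eqref{Est}, their limits again form the system~\eqref{Z}.

So $\beta=O(\alpha)$, and after a shift of~$v$ we have $\beta=o(\alpha)$.
Denote the limits of $\alpha_x/\alpha^2$, $\alpha_t/\alpha^3$ and $\eta/\alpha^2$ by $A$, $C$ and~$Y(v)$.
The alternative $\p_x=0$ or $\p_t=c\,\p_x$ shows that $AC=0$.
The leading terms of \eqref{D1}--\eqref{D3} are
\begin{gather*}
Y''=2A-2vg,\qquad 4AY'-2A^2v+(Cv+2Av^2-2Y)g+vYg'=0,\\
Y\bigl(6A^2-2(C+Av)g-Yg'\bigr)=0 .
\end{gather*}
If $Y=0$, then $g=A/v$.
Otherwise $Yg'=6A^2-2(C+Av)g$, and the second equation becomes $(2Y+Cv)g=4AY'+4A^2v$.
For $A=0$ this gives $Y''=0$ and $g=0$, which is false. Hence $C=0$.
Differentiating the last relation, we find $Y'=-2Av$, and therefore $g=2A/v$.
\end{proof}

\subsection{Algebraicity}

We now know that $P$ and~$R$ solve a homogeneous linear differential equation over $\C(v)$.
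Let $G^\circ$ be the identity component of its differential Galois group.
We use the following standard facts~\cite[Chapter~1]{PS}.
The group~$G^\circ$ acts on the Picard--Vessiot field by automorphisms that fix $\C(v)$ and commute with $d/dv$.
It acts on the solution space as a linear algebraic group, and the elements that it fixes are algebraic over $\C(v)$.
Like every connected complex linear algebraic group,
it is generated by algebraic subgroups isomorphic to $(\C,+)$ or~$\C^*$.

For $\sigma\in G^\circ$ put $\sigma\eta=\zeta-2\alpha(\alpha\,\sigma P+\beta\,\sigma R)$.
Then $\sigma g$, $\sigma F$, $\xi$ and $\sigma\eta$ again satisfy the determining equations.

\begin{lemma}\label{Alg}
For each $(t,x)$, the function $\eta$ is algebraic in~$v$.
\end{lemma}

\begin{proof}
Let $\{\sigma_s\}$ be one of the above subgroups.
Then $\sigma_s\eta$ is a polynomial or a Laurent polynomial in~$s$. Let $e$ be its degree.
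Differentiation with respect to $t$, $x$ or~$v$ does not raise degrees.
If $e>0$, then $\deg\sigma_sg\leqslant e$ by~\eqref{D1},
the transformed right-hand side of~\eqref{M} has degree at most~$2e$,
and so $\deg\sigma_s(\xi g)_{vv}\leqslant0$.
If $e\leqslant0$, the same follows from $\eta_{vvvv}=-2\alpha(\xi g)_{vv}$.
For $\C^*$ the argument also applies with $s^{-1}$ in place of~$s$.
Therefore $\eta_{vvvv}$ is fixed by~$G^\circ$.

Let $\sigma\in G^\circ$, $\tilde\eta=\sigma\eta-\eta$ and $\tilde g=\sigma g-g$.
Then $\tilde\eta$ is a polynomial in~$v$ of degree at most three, and $\tilde\eta_{vv}=-2\alpha\xi\tilde g$.
Consequently $\sigma^n\eta=\eta+n\tilde\eta$ and $\sigma^ng=g+n\tilde g$ for $n\in\mathbb Z$.
By~\eqref{D2}, $3\sigma^nF$ is a polynomial in~$n$ in which the coefficient of~$n^2$ is
\[
\bigl(2\tilde g-(v-w)\tilde g'\bigr)\tilde\eta .
\]
This coefficient cannot depend on $(t,x)$.
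We have $\tilde g=c+k/(v-w)$ with constants $c$ and~$k$, where $w$ is constant if $k\ne0$.
So the first factor, $2c+3k/(v-w)$, does not depend on $(t,x)$.
If $\tilde g\ne0$, then neither do $\tilde\eta$ and $\alpha\xi$, although $(\alpha,\beta)$ is nonconstant.
Hence $\tilde g=0$ for every~$\sigma$, the function $g$ is algebraic, and $\tilde\eta$ is affine in~$v$.

The coefficient of~$n^2$ in~\eqref{M} now gives $(\xi g)_{vv}\tilde\eta^2=2\tilde\eta_v\tilde\eta_{xv}$.
The right-hand side is independent of~$v$. If it were nonzero, $\xi g$ would contain a logarithm.
Since $(\xi g)_{vv}\ne0$, we get $\tilde\eta=0$.
\end{proof}

\subsection{Singularities}

Each branch of~$\eta$ thus has Puiseux expansions in~$v$ whose coefficients are functions of $(t,x)$.
We write $\phi\asymp z^k$ if the leading term of~$\phi$ is a nonzero multiple of~$z^k$.

\begin{lemma}\label{Gr}
On every branch, $\xi g=o\bigl((v-v_0)^{-1}\bigr)$ at each finite point~$v_0$, and $g=O(v^{-1})$ at infinity.
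\end{lemma}

\begin{proof}
Let $z=v-v_0$, $\xi g\asymp z^k$ with $k\leqslant-1$, and $\eta\asymp z^j$.
Since $\eta_{vv}\asymp z^k$ and there are no logarithms, $k<-1$ and $j\leqslant k+2<1$.
Either $\xi\asymp1$ or $\xi=\alpha z$. In both cases $g=O(z^{k-1})$ and $T=O(z^{j-1})+O(z^k)$.
The right-hand side of~\eqref{M} is therefore $O(z^{2j-2})+O(z^{j+k-1})$.
The left-hand side has the strictly smaller order $2j+k-2$, a contradiction.

At infinity let $g\asymp v^k$ with $k>-1$.
Then $\eta\asymp v^{k+3}$, $T=O(v^{k+2})$, and the right-hand side of~\eqref{M} is $O(v^{2k+4})$.
For $k\ne0$ the left-hand side has the greater degree $3k+5$.
The value $k=0$ is excluded by Lemma~\ref{Inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Key}]
By Lemmas~\ref{Alg} and~\ref{Gr}, the function $P'-wR'$ is algebraic in~$v$ and has no poles over finite values of~$v$.
If $w$ is nonconstant, the same is true of~$R'$.
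At infinity $R''=O(v^{-1})$, and $R'$ contains no logarithm, so it has no poles there either.
Then $R'$ is constant and $g=0$, which is false.

So $w$ is constant, and we may assume from the outset that $\beta=0$. Then $\alpha$ is nonconstant.
If $g$ were rational, $vg$ would be constant by Lemma~\ref{Gr}, contrary to $(\xi g)_{vv}\ne0$.
Hence $g$ has two different branches. Let $y\ne0$ be their difference. It obeys the bounds of Lemma~\ref{Gr}.
By Lemma~\ref{Deg}, $Q$ is not degenerate. For $\beta=0$ the relation~\eqref{Lin} has the form
\begin{equation}\label{Lin0}
vqg'+(\tau v-2p_1v-2p_0)g-8p_2P'+c_3v+c_4=0,\qquad q=p_2v^2+p_1v+p_0 ,
\end{equation}
where $q$ and~$\tau$ are the values of the functional on $\alpha\zeta$ and~$\alpha_t$, and $(q,\tau)\ne(0,0)$.

Suppose that $p_2\ne0$, and let $y\asymp v^k$ on a branch at infinity.
The derivative of~\eqref{Lin0} gives $k(k+2)=8$, so $k=-4$.
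The corresponding difference of branches of~$P'$, whose derivative is $vy$, then has no poles at all.
Hence $y=0$, a contradiction.

Thus $p_2=0$ and $q(vy'-2y)+\tau vy=0$.
Since $y$ is algebraic and $O(v^{-1})$ at infinity, $q$ has degree one,
and $y$ is a multiple of $v^2(v-v_1)^{k-2}$ with $q(v_1)=0$ and a rational $k\leqslant-1$.
The bound at finite points forces $v_1=0$ and $k>-2$.
Now \eqref{Lin0} says that $v^2g'-kvg$ is affine in~$v$.
As $g$ is algebraic, not rational and $O(v^{-1})$ at infinity, we obtain, after a scaling of~$t$,
\[
g=\frac cv+v^k,\qquad -2<k<-1,\qquad
\eta=(\alpha_x-c\alpha^2)v^2-\frac{2\alpha^2v^{k+3}}{(k+2)(k+3)}+av+b .
\]
Divide~\eqref{D2} by~$\alpha$ and omit the term~$3F$.
In what remains, the coefficient of each power of~$v$ must be constant.
For $k\ne-3/2$ the coefficient of $v^{2k+3}$ is a nonzero multiple of~$\alpha^2$, a contradiction.
For $k=-3/2$ the coefficients of $v$, $v^{1/2}$, $1$ and $v^{-1/2}$ are
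\[
\frac{3\alpha_{xx}}\alpha-9c\alpha_x+3c^2\alpha^2,\qquad
\frac{23c\alpha^2-35\alpha_x}2,\qquad
\frac{2a_x+c\alpha_t}\alpha-3ca+\frac{28}3\alpha^2,\qquad
\frac{\alpha_t}\alpha-\frac72a .
\]
The second gives $\alpha_x=A\alpha^2+B$ with $A=23c/35$ and a constant~$B$.
The first then gives $(2A-c)(A-c)=0$, so $c=0$ and $\alpha_x=B$.
By the last two, $\frac{28}3\alpha^2-\frac47B\alpha_t\alpha^{-3}$ is constant.
For $B\ne0$ this is impossible, because $\alpha$ depends on~$x$ and $\alpha_t$ does not.
For $B=0$ it makes $\alpha$ constant. This final contradiction proves the theorem.
\end{proof}

\subsection{Completion of the classification}

\begin{proposition}\label{P3}
An operator with $\xi_v\ne0$ belongs to Case 4 or~5.
\end{proposition}

\begin{proof}
By Theorem~\ref{Key}, $g=c+k/(v-w)$. Since $g$ is nonconstant, $k\ne0$ and $w$ is constant.
Up to equivalence, $g=c+v^{-1}$ and $\xi=\alpha v$.
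If $c\ne0$, Lemmas~\ref{Inf} and~\ref{Const} show that $\alpha$ is constant and $\eta=\eta(v)$.
Then \eqref{D1} and~\eqref{D2} give Case~4.

Let $c=0$. Then $\eta=\rho v^2+av+b$ with $\rho=\alpha_x-\alpha^2$.
Equation~\eqref{D2} shows that $F=\lambda_1v+\lambda_0+\lambda_{-1}v^{-1}$ and $b=\lambda_{-1}$.
With $A=a-\lambda_0$, the rest of \eqref{D2} and~\eqref{D3} is equivalent to
\begin{equation}\label{G}
\begin{array}{@{}ll}
\rho_x=\alpha(\rho-\lambda_1),&\alpha_t=3\alpha A-2A_x,\\[1ex]
\rho_t=A_{xx}-2\alpha^2A,\qquad&A_t=A(A+\lambda_0)-\lambda_{-1}(\rho-\lambda_1).
\end{array}
\end{equation}
Put $\Theta=A_x-\alpha A$.
Comparing $\rho_t=\alpha_{tx}-2\alpha\alpha_t$ with the equation for~$\rho_t$,
we get $3\Theta_x=4\alpha\Theta$ and $\rho_t=\rho A+\frac73\alpha\Theta$.
The condition $\rho_{tx}=\rho_{xt}$ then becomes
\[
\Theta\,(24\rho+14\alpha^2-9\lambda_1)=0 .
\]
Suppose that the second factor vanishes, that is, $24\alpha_x=10\alpha^2+9\lambda_1$.
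Its $x$-derivative gives $14\alpha^2+27\lambda_1=0$.
So $\alpha$ is constant and $10\alpha^2+9\lambda_1=0$ as well, whence $\alpha=0$, which is false.

Therefore $\Theta=0$ and $\alpha_t=A_x$.
We can write $\alpha=-\psi_x/\psi$ and $A=-\psi_t/\psi$, and then $\rho=-\psi_{xx}/\psi$.
The equation $\Theta=0$ and the equations for $\rho_x$ and~$A_t$ in~\eqref{G} turn into~\eqref{Psi}.
This is Case~5.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\section{Smooth nonlinearities}\label{S6}

\begin{corollary}\label{Smooth}
Theorem~\ref{Main} remains valid for real $C^\infty$ functions $g$, $F$, $\xi$ and~$\eta$ with $gg'$ nowhere zero,
in a neighbourhood of each point of an open dense set.
\end{corollary}

\begin{proof}
By Theorem~\ref{Main}, an analytic solution of the determining equations with $g'\ne0$ and $\xi_v=0$ satisfies one of the systems
\begin{gather*}
\mbox{(a)}\ \ S_x=S_v=0;\qquad \mbox{(b)}\ \ \xi=\eta_t=\eta_x=0;\\
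\mbox{(c)}\ \ g'''=F''''=\xi_t=\eta_t=0;\qquad \mbox{(d)}\ \ (1/g)''=(F/g)'''=\xi=\eta_x=0 .
\end{gather*}
One with $g'\ne0$ and $\xi_v\ne0$ satisfies one of the systems
\[
\mbox{(e)}\ \ (\xi g)_{vv}=\xi_t=\xi_x=\eta_t=\eta_x=0;\qquad \mbox{(f)}\ \ (\xi g)_v=0 .
\]
We use Ritt's theorem of zeros \cite[Chapter~IX]{Ritt}:
if a differential polynomial vanishes on all local complex analytic solutions of a finite system of differential polynomials,
then a power of it lies in the differential ideal of the system.
It therefore vanishes on smooth solutions too.

Take the system \eqref{D1}--\eqref{D3} together with $g_t=g_x=F_t=F_x=0$, and clear the denominators in (a)--(f).
After adjoining $\xi_v=0$, apply Ritt's theorem to all products of $gg'$ with one polynomial from each of (a)--(d).
Without adjoining it, apply the theorem to all products of $gg'\xi_v$ with one polynomial from each of (e) and~(f).
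It follows that, near each point of an open dense set,
a smooth solution satisfies either $\xi_v=0$ and one of (a)--(d), or $\xi_v\ne0$ and one of (e) and~(f).

System~(a) gives a Lie operator, and (b) gives Case~1 or $Q=\p_t$.
Under (c) or~(d), $g$ and~$F$ are rational,
and \eqref{D2} and~\eqref{D3} yield a normal polynomial system of ordinary differential equations for the coefficients of~$Q$.
Under~(e), $g$, $\eta$ and~$F$ are rational.
In these three cases the solution is thus analytic.
Under~(f), the computation in Proposition~\ref{P3} for $c=0$ applies, since it does not use analyticity.
\end{proof}

\section{Reduction operators and families of solutions}\label{S7}

Each operator in Theorem~\ref{Main} has a two-parameter family of invariant solutions,
defined by $v_t=\eta-\xi v_x$ and $v_{xx}=g(\eta-\xi v_x)-F$.
In Cases 1 and~2 these equations are linear.
In Case~5 they imply $v_{xxx}+\lambda_1v_x=0$,
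so the solutions lie in a known invariant subspace of the quadratic operator $v(v_{xx}+\lambda_1v)$; see~\cite{GS}.
The other two cases are integrated by substitutions of the kind used for constant diffusivity in~\cite{CM}.

In Case~3 we have $\xi=-\omega_t/\omega_x$, where $c\,\omega_t=3\omega_{xx}$ and $2\omega_{xxx}=\lambda_1\omega_x$.
Then $\omega_t=\sigma_1\omega+\sigma_0$ with $\sigma_1=3\lambda_1/(2c)$ and a constant~$\sigma_0$.
The ansatz $v=\omega_x\varphi(\omega)$ reduces~\eqref{E} to
\begin{equation}\label{Red}
\varphi''=(\sigma_1\omega+\sigma_0)\varphi^2\varphi'+(\sigma_1-\lambda_3)\varphi^3 .
\end{equation}

In Case~4 we have $u=cv+\ln v$, so that
\[
f(u)=\frac1c\,\frac{W(ce^u)}{1+W(ce^u)},
\]
where $W$ is the Lambert function. For $c>0$ this diffusivity increases from $0$ to~$1/c$.
The invariant solutions are
\[
v=\frac3{c\alpha}\frac{z_x}z,\qquad\mbox{where}\quad
cz_t=3(z_{xx}+\alpha z_x),\quad z_{xxx}+\alpha z_{xx}=\tfrac13caz_x+\tfrac19c^2\alpha bz .
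\]
If the characteristic roots $k_1$, $k_2$, $k_3$ of the last equation are distinct, then
$z=\sum_iC_i\exp\bigl(k_ix+3k_i(k_i+\alpha)t/c\bigr)$ with arbitrary constants~$C_i$.

\section{Example: nonlinear diffusion equations}\label{S8}

\begin{corollary}\label{Diff}
An equation $u_t=(f(u)u_x)_x$ with nonconstant~$f$ has a non-Lie regular reduction operator
if and only if, up to affine changes of $t$, $x$ and~$u$, it is one of those listed below.
Up to these changes and nonvanishing multipliers, the list also contains all such operators.
\begin{enumerate}
\item
$f=e^u$: \ $Q=\psi\p_t-\psi_xe^u\p_x-(\psi_{xx}e^u+\psi_t)\p_u$,
where $\psi=c_2x^2+c_1x+c_0+c_3t$ and $(c_1,c_2)\ne(0,0)$.
\item
$f=u^{-1/2}$: \ $Q=\p_t+b(x)u^{1/2}\p_u$, where $2b''=b^2$ and $b\ne0$.
\item
$f=(v^2+\varepsilon)^{-1}$, where $u=\frac13v^3+\varepsilon v$ and $\varepsilon=\pm1$: \
$Q=\varepsilon x^2\p_t-3x\p_x-3v(v^2+\varepsilon)\p_u$.
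\end{enumerate}
\end{corollary}

\begin{proof}
Put $F=0$ in Theorem~\ref{Main}.
Case~1 then gives only~$\p_t$, and Case~4 does not occur.
Cases 5, 2 and~3 give the three items after a scaling and a return to the variable~$u$.
\end{proof}

The third diffusivity is the algebraic function defined by $(9u^2+4\varepsilon)f^3=1+3\varepsilon f$.
For $\varepsilon=1$ it is positive and analytic on the whole real line.
It is not among the diffusivities with additional Lie symmetries~\cite{Ovs}, so group classification does not single it out.
Equation~\eqref{Red} can be integrated in this case and gives the solutions
\[
u=\tfrac13x^3\varphi^3+\varepsilon x\varphi,\qquad
\int\frac{d\varphi}{\varphi^3+C_1}=\frac{\varepsilon x^2}2+3t+C_2 ,
\]
where $C_1$ and~$C_2$ are arbitrary constants.

\end{document}
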